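\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2.2cm,bottom=2.2cm,left=2.5cm,right=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HE}{\mathcal{HE}}
\newcommand{\interior}{\operatorname{int}}

\begin{document}

\title{Upper, down and two-sided Lorenz attractors from one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barros, Bonatti and Pacifico studied an open set of singular hyperbolic flows with an annular cross-section. Each of these flows has a unique attractor and at most one other chain recurrence class, a horseshoe. The two collide along a pair of hypersurfaces, across which they merge into a two-sided Lorenz attractor or exchange their roles. We give a short proof of this result. The original analysis, carried out region by region, is replaced by one inequality between the lengths of the components of an invariant union of arcs.
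\end{abstract}

\section{Introduction}

The attractor observed numerically by Lorenz \cite{Lo} is understood through the geometric models of Afraimovich, Bykov and Shil'nikov \cite{ABS} and of Guckenheimer and Williams \cite{GW,Wi}. These flows have a singularity $\sigma$ and a square cross-section whose return map preserves a contracting foliation, so that they are governed by an expanding interval map with one discontinuity. Tucker \cite{Tu} confirmed this picture for the original equations. Morales, Pacifico and Pujals \cite{MPP} showed that its essential feature, singular hyperbolicity, is shared by all robustly transitive singular attractors in dimension three.

The strong stable manifold $W^{ss}(\sigma)$ cuts $W^s(\sigma)$ into two sides, $W^s_+(\sigma)$ and $W^s_-(\sigma)$. A geometric Lorenz attractor meets just one of them, and is called \emph{upper} or \emph{down} accordingly. By replacing the square with an annulus, Barros, Bonatti and Pacifico \cite{BBP} obtained an open set $\cO_1$ of vector fields whose attractors may meet either side or both, and they determined when each case occurs. Our aim is a simpler proof of their theorem.

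We begin with the notation; the hypotheses are listed in Section~\ref{s.model}. A field $X\in\cO_1$ has an attracting region $U$, with maximal invariant set $\Lambda$ and a single singularity $\sigma$. The cross-section is an annulus $\Sigma$ foliated by stable segments, with return map $P$. Two leaves $\gamma_\pm\subset W^s_\pm(\sigma)$ cut $\Sigma$ into open strips $\Sigma^1,\Sigma^2$. The orbits leaving $\Sigma^i$ near these leaves follow the unstable separatrix $W^u_i(\sigma)$, which first meets $\Sigma$ at a point $\hat q_i$. We say that $\Lambda$ is a \emph{two-sided Lorenz attractor} if it is transitive and meets both $W^s_+(\sigma)$ and $W^s_-(\sigma)$, and the same is true for all fields $C^1$-close to $X$.

Let $\cO_\varphi\subset\cO_1$ be the open set where $P$ expands unstable vectors by a factor $\lambda>\varphi=\frac{1+\sqrt5}{2}$. If $\hat q_1\in\Sigma^2$ and $\hat q_2\in\Sigma^1$, each $\Sigma^i$ contains a fixed point $\hat p_i$ of $P$, lying on a periodic orbit $\theta_i$. The leaves $W_1,W_2$ through these points cut $\Sigma$ into open strips $\Sigma_+\supset\gamma_+$ and $\Sigma_-\supset\gamma_-$. Among such fields in $\cO_\varphi$ we distinguish
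\[
\cL^\pm=\{\hat q_1,\hat q_2\in\Sigma_\pm\},\qquad
\HE_1=\{\hat q_1\in W_2\},\qquad \HE_2=\{\hat q_2\in W_1\}.
\]
In all of $\cO_1$ we have the homoclinic loci $\cH^i=\{\hat q_i\in\gamma_+\cup\gamma_-\}$ and $\cH^{1,2}_\pm=\{\hat q_1,\hat q_2\in\gamma_\pm\}$. Finally, $\cL^{+,-}$ is what remains of $\cO_\varphi$ after removing $\cL^+,\cL^-,\HE_1,\HE_2,\cH^{1,2}_+$ and $\cH^{1,2}_-$.

\begin{maintheorem}\label{t.A}
For every $X\in\cO_\varphi$ the region $U$ contains a unique attractor, and this attractor contains $\sigma$. Moreover:
\begin{enumerate}
\item If $X\in\cL^+$, there are exactly two chain recurrence classes in $U$. One is an upper Lorenz attractor, which crosses $\Sigma$ inside $\Sigma_+$. The other is a hyperbolic basic set, the suspension of a fake horseshoe in $\overline{\Sigma_-}$. The same holds in $\cL^-$ with the sides exchanged.
\item If $X\in\HE_1\cup\HE_2$, then $\Lambda$ is a single chain recurrence class and is not transitive.

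If $X\in\HE_1\cap\HE_2$, the strips $\Sigma_\pm$ are $P$-invariant, and the iterates of any unstable segment in $\Sigma_\pm$ cut every leaf of $\Sigma_\pm$. The set $\Lambda$ is the union of two transitive full Lorenz sets $\Lambda_\pm$, and $\Lambda_+\cap\Lambda_-=W^u(\sigma)\cup\theta_1\cup\theta_2$. The complement of $W^s(\theta_1)\cup W^s(\theta_2)\cup W^{ss}(\sigma)$ in $U$ splits into two positively invariant regions $U_\pm$ with $\Lambda_\pm\subset\overline{U_\pm}$.
\item For every other $X\in\cO_\varphi$, the set $\Lambda$ is transitive and meets both $W^s_+(\sigma)$ and $W^s_-(\sigma)$. If $X\in\cL^{+,-}$, it is a two-sided Lorenz attractor.
\end{enumerate}
\end{maintheorem}

In the presence of a homoclinic loop, any expansion rate $\lambda>1$ is enough.

\begin{maintheorem}\label{t.B}
If $X\in\cO_1$ lies in $\cH^1\cup\cH^2$, then $\Lambda$ is transitive and meets both $W^s_+(\sigma)$ and $W^s_-(\sigma)$. If in addition $X\notin\cH^{1,2}_+\cup\cH^{1,2}_-$, then $\Lambda$ is a two-sided Lorenz attractor for all fields in a neighbourhood of $X$.
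\end{maintheorem}

The last statement describes the passage from one region to another.

\begin{maintheorem}\label{t.C}
The sets $\HE_1$ and $\HE_2$ are transverse hypersurfaces. Let $X_\mu$, $\mu=(\mu_1,\mu_2)$, be a family crossing $\HE_1\cap\HE_2$ transversely at $\mu=0$, parametrized so that $\mu_i>0$ when $\hat q_i\in\Sigma_+$ and $\mu_i<0$ when $\hat q_i\in\Sigma_-$.
\begin{itemize}
\item $X_\mu\in\cL^+$ if and only if $\mu_1,\mu_2>0$, and $X_\mu\in\cL^-$ if and only if $\mu_1,\mu_2<0$.
\item If $\mu_1\mu_2<0$, the two full Lorenz sets of $X_0$ have merged into a two-sided Lorenz attractor.
\item On a line $\mu_2=\alpha\mu_1$ with $\alpha>0$, there are a down Lorenz attractor and an upper fake horseshoe for $\mu_1<0$, two full Lorenz sets in contact for $\mu_1=0$, and an upper Lorenz attractor and a down fake horseshoe for $\mu_1>0$.
\end{itemize}
\end{maintheorem}

Together these statements contain the result announced in the abstract of \cite{BBP} and the first seven theorems of its introduction.\footnote{We refer to the arXiv version. In its fifth theorem we read $\Sigma_\pm$ for $\Sigma^i$, since the strips $\Sigma^i$ are not invariant. In the sixth and seventh we assign the words ``upper'' and ``down'' according to the sign convention of \cite[\S6.3]{BBP}.} The eighth, a classification by itineraries, is a separate question which we do not discuss.

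The proof in \cite{BBP} iterates an unstable segment of almost maximal length and follows how it is cut. It uses two auxiliary covering lemmas and a separate argument for each position of $\hat q_1$ and $\hat q_2$ \cite[\S\S5.2--5.5]{BBP}. We look instead at an invariant finite union of arcs in the circle of leaves, and treat the two discontinuities together. This gives the inequality \eqref{e.key} below, which does not depend on the position of the $\hat q_i$. The definitions of the regions then appear in the conclusion of the argument, and not as cases in it. One lifting lemma passes from the circle to the flow, for transitivity and for chain recurrence alike.

Several ingredients are not new. Proving transitivity by letting intervals grow is Williams' argument for slopes above $\sqrt2$ \cite[Proposition 1]{Wi}, and the lifting lemma is a form of his inverse limit description. The threshold $\varphi$, and the idea of joining two image segments at $\hat q_i$, come from \cite[\S\S4.2, 4.3, 5.5]{BBP}. Invariant finite unions of intervals are a classical tool for piecewise expanding maps; see Li and Yorke \cite{LY}, and Glendinning and Sparrow \cite{GS} for Lorenz maps. From \cite{BBP} we take the model, whose construction we do not repeat, but none of the lemmas.

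Section~\ref{s.prelim} fixes the terminology and Section~\ref{s.model} describes the model. The main argument is in Section~\ref{s.traps}. Theorems~\ref{t.A} and~\ref{t.B} are deduced from it in Section~\ref{s.regions}, and Theorem~\ref{t.C} in Section~\ref{s.switch}.

\section{Preliminaries}\label{s.prelim}

\subsection{Attractors and chain recurrence}

A compact invariant set is \emph{transitive} if it contains a dense positive orbit. It is \emph{attracting} if it is the maximal invariant set of a neighbourhood which the flow enters; its \emph{basin} is the open set of points whose $\omega$-limit set it contains. An \emph{attractor} is an attracting set that is chain transitive. We use the following facts from Conley's theory \cite[Chapter II]{Co}.
\begin{itemize}
\item[(C1)] Chain recurrence classes are compact, invariant and chain transitive. A class that meets the basin of an attracting set is contained in that set.
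\item[(C2)] A compact invariant set $\Gamma$ is attracting if it has a compact neighbourhood $V$ such that every negative half-orbit contained in $V$ lies in $\Gamma$.
\end{itemize}

\subsection{Lorenz sets and fake horseshoes}

A singularity is \emph{Lorenz-like} if its eigenvalues satisfy $\lambda_{ss}<\lambda_s<0<-\lambda_s<\lambda_u<-\lambda_{ss}$. In a \emph{geometric Lorenz attractor}, a rectangle cut in two by the stable manifold of such a singularity returns into itself. The return map preserves a contracting foliation, and the quotient map has two increasing branches with slope greater than $\sqrt2$. One speaks of a \emph{full Lorenz set} when both branches are onto, so that both ends of the interval are fixed. A \emph{fake horseshoe} is a horseshoe with two branches, each of which preserves the stable and the unstable orientation. Like any horseshoe, it is hyperbolic and conjugate to the full shift.

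\section{The open set of flows}\label{s.model}

\subsection{The model}

For $X\in\cO_1$, the compact attracting region $U\subset\RR^3$ contains a unique singularity $\sigma$, which is Lorenz-like, and $\Lambda=\bigcap_{t>0}X^t(U)$ is singular hyperbolic. The other features of the model \cite[\S\S3, 8]{BBP} that we need are these.
\begin{itemize}
\item[(M1)] $\Sigma\subset U$ is a compact annulus transverse to $X$. A positive or negative half-orbit contained in $U$ either meets $\Sigma$ or converges to $\sigma$.
\item[(M2)] $\Sigma$ has a $C^1$ foliation by segments joining its boundary circles, with projection $\pi\colon\Sigma\to\Ss$. The points of the leaves $\gamma_\pm\subset W^s_\pm(\sigma)$ go to $\sigma$ without returning. The return map $P$ embeds $\Sigma^1\cup\Sigma^2$ in $\interior\Sigma$, and $P(x)\to\hat q_i\in\interior\Sigma$ as $x\in\Sigma^i$ approaches $\gamma_+\cup\gamma_-$.
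\item[(M3)] $P$ sends leaves into leaves, and its iterates contract them at a uniform exponential rate. Put $c_\pm=\pi(\gamma_\pm)$, $C=\{c_+,c_-\}$, $q_i=\pi(\hat q_i)$ and $T_i=\pi(\Sigma^i)$. The quotient map $f\colon\Ss\setminus C\to\Ss$ sends $T_i$ onto $\Ss\setminus\{q_i\}$ by an orientation preserving diffeomorphism.
\item[(M4)] There is a continuous, $DP$-invariant field $\cC^u$ of closed cones transverse to the leaves, whose vectors are expanded by a factor at least $\lambda>1$. Segments tangent to $\cC^u$ are called \emph{unstable}.
\end{itemize}
These objects depend continuously on $X$. We identify the leaf spaces of nearby fields through a boundary circle of $\Sigma$.

Arcs are written in the positive direction, with $T_1=(c_+,c_-)$ and $T_2=(c_-,c_+)$. By reversing the orientation of $\Ss$ we may exchange either the signs $+,-$ or the indices $1,2$; this is what ``by symmetry'' will mean. A point $x\in\Sigma$ is \emph{over} $S\subset\Ss$ if $\pi(x)\in S$. We write $f(S)$ for $f(S\setminus C)$, and call $S$ \emph{invariant} if $f(S)\subset S$.

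\subsection{The map on the circle of leaves}

Part (b) of the next lemma is the usual expansion near a Lorenz-like singularity. It is needed only for the robustness in Theorem~\ref{t.B}.

\begin{lemma}\label{l.length}
\textup{(a)} There is a length $|\cdot|$ on $\Ss$, depending on $X$, which $f$ expands by a factor at least $\lambda$.

\noindent\textup{(b)} There is a neighbourhood $N$ of $C$ such that, for all $Y$ close to $X$, the map $f_Y$ expands the length associated with $Y$ by a factor at least $3$ on $N$.
\end{lemma}

\begin{proof}
For $u\in T\Ss$ let $\|u\|$ be the maximum of $\|v\|$ over all $v\in\cC^u$ with $D\pi(v)=u$. This is a continuous norm. If $v$ attains the maximum, then $\|Df(u)\|\ge\|DP(v)\|\ge\lambda\|u\|$, which gives (a).

For (b), let $x\in\gamma_\pm$ and $0\ne v\in\cC^u(x)$. Under the flow, the plane spanned by $v$ and $X(x)$ converges to the eigenplane of $\lambda_s,\lambda_u$. Near $\sigma$, planes close to this one remain close to it and their area grows at rate at least $(\lambda_s+\lambda_u)/2>0$, also for $Y$ close to $X$. A $Y$-orbit starting close to $\gamma_\pm$ spends a long time near $\sigma$, and a bounded time elsewhere, before it returns. So the area is multiplied by a factor as large as we please. This factor is comparable to $\|DP_Y(v)\|/\|v\|$, because $Y$ is transverse to $\Sigma$. We conclude as in (a).
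\end{proof}

If $q_1\in T_2$, the inverse of $f|_{T_1}$ contracts $\overline{T_1}$ into $T_1$, so $f$ has a unique fixed point $p_1\in T_1$ and moves the other points away from it. The leaf over $p_1$ is $W_1$. It contains the hyperbolic fixed point $\hat p_1$ and lies in $W^s(\theta_1)$. If $q_1=c_+$, the inverse branch contracts $T_1$ towards $c_+$, and we put $p_1=c_+$. The same applies to $T_2$. In both situations:
\begin{itemize}
\item[(R)] An invariant set containing an open arc of $T_i$ with endpoint $p_i$ contains the whole component of $T_i\setminus\{p_i\}$ on that side.
\end{itemize}

Suppose that $q_1\in T_2$ and $q_2\in T_1$. Then $\Sigma_+$ and $\Sigma_-$ are the strips over $(p_2,p_1)$ and $(p_1,p_2)$, and
\begin{equation}\label{e.branches}
\begin{aligned}
f\big([p_2,c_+)\big)&=[p_2,q_2), &\qquad f\big((c_+,p_1]\big)&=(q_1,p_1],\\
f\big([p_1,c_-)\big)&=[p_1,q_1), & f\big((c_-,p_2]\big)&=(q_2,p_2].
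\end{aligned}
\end{equation}
If moreover $q_1,q_2\in[p_2,p_1]$, we define $I_+=[q_1,q_2]$; this arc contains $c_+$ but not $c_-$. If $q_1,q_2\in[p_1,p_2]$, we define $I_-=[q_2,q_1]$. These arcs are invariant, by \eqref{e.branches} and because $f$ moves points away from the $p_i$. Directly from the definitions, for $X\in\cO_\varphi$,
\begin{equation}\label{e.defined}
\text{$I_+$ or $I_-$ is defined}\iff X\in\cL^+\cup\cL^-\cup\HE_1\cup\HE_2 .
\end{equation}

\section{Topological dynamics: traps and transitive sets}\label{s.traps}

\subsection{The inequality}

A \emph{trap} is a nonempty invariant subset of $\Ss$ that is a finite union of nondegenerate closed arcs. The circle itself is a trap, and so are $I_\pm$ when defined. A trap is \emph{minimal} if it contains no other trap.

\begin{prop}\label{p.key}
Let $X\in\cO_1$, and suppose there is a trap $K\neq\Ss$. Then:
\begin{itemize}
\item[\textup{(a)}] neither $q_1$ nor $q_2$ belongs to $C$;
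\item[\textup{(b)}] if $\lambda>\varphi$, one of the arcs $I_\pm$ is defined and contained in $K$.
\end{itemize}
\end{prop}

\begin{proof}
Since $f(T_i)$ is dense, $K$ contains neither $T_1$ nor $T_2$. So no component of $K$ contains both $c_+$ and $c_-$. Let $A,B,M_1,M_2$ be the components containing $c_+,c_-,q_1,q_2$ respectively, each being empty if the point is not in $K$. Put $A_i=A\cap T_i$ and $B_i=B\cap T_i$. The arcs $f(A_i)$ and $f(B_i)$ are disjoint, and each is empty or has $q_i$ as an endpoint. Both therefore lie in $M_i$, and
\begin{equation}\label{e.key}
\lambda\big(|A_i|+|B_i|\big)\le |M_i|,\qquad i=1,2.
\end{equation}
Let $m$ be the greatest length of a component. A component other than $A$ and $B$ is mapped into a single component, so its length is at most $m/\lambda$. In particular $m=\max(|A|,|B|)$.

(a) By symmetry suppose that $q_1=c_+$, so that $M_1=A$. The arc $f(A_1)$ starts at $c_+$ and so lies in $A_1$, which forces $A_1=\emptyset$. The arc $f(B_1)$ ends at $c_+$ and so lies in $A_2$. Thus $|A|$ and $|B|$ are both at most $|A_2|+|B_2|$. Now \eqref{e.key} gives $|M_2|\ge\lambda m$, which is absurd.

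(b) By symmetry suppose that $|A|=m$. By \eqref{e.key} each $|A_i|$ is at most $m/\lambda$, hence each is at least $m-m/\lambda$. Using \eqref{e.key} again, and $\lambda>\varphi$, we get
\[
|M_i|\ge(\lambda-1)m>m/\lambda .
\]
So each $M_i$ is $A$ or $B$. Adding the two inequalities \eqref{e.key} gives $|M_1|+|M_2|>|A|+|B|$. As $|B|\le|A|$, this leaves only $M_1=M_2=A$. Hence $A$ is invariant.

The arc $f(A_1)\subset A$ starts at $q_1$ and is longer than $A_1$, so $q_1\in A_2$. Likewise $q_2\in A_1$. The fixed points $p_1,p_2$ therefore exist. Neither is interior to $A$, since otherwise the part of $A$ beyond it would be expanded into itself. Thus $A\subset[p_2,p_1]$, and $I_+$ is defined and contained in $A$.
\end{proof}

Consequently, if $\lambda>\varphi$, the arcs $I_\pm$ are minimal traps whenever they are defined, and $\Ss$ is a minimal trap when neither is.

\subsection{Iterating arcs}

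The next two lemmas hold for every $X\in\cO_1$.

\begin{lemma}\label{l.cover}
If $I$ is a minimal trap, the iterates of any open arc $J\subset I$ cover all but finitely many points of $I$.
\end{lemma}

\begin{proof}
The set $W=\bigcup_{n\ge0}f^n(J)\subset I$ is open and invariant, and we may assume $W\ne\Ss$. A component of $W$ that misses $C$ is mapped into a longer component. Those that meet $C$ are mapped into at most four components; choose $\varepsilon>0$ smaller than their lengths and than $|J|$. Then the components of length at least $\varepsilon$ are finite in number and their union is nonempty and invariant. Its closure is a trap, and so equals $I$.
\end{proof}

\begin{lemma}\label{l.dense}
$W^s(\sigma)$ is dense in $U$. Hence the only possible attractor in $U$ is the chain recurrence class of $\sigma$.
\end{lemma}

\begin{proof}
An open set disjoint from $W^s(\sigma)$ would flow onto an open subset of $\Sigma$. This would give an arc whose iterates never meet $C$ and so grow without bound. The basin of an attractor thus meets $W^s(\sigma)$, and the attractor contains $\sigma$.
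\end{proof}

\subsection{From the circle to the flow}

Let $I$ be $\Ss$, $I_+$ or $I_-$, and let $\Lambda(I)$ be the set of points of $\Lambda$ whose orbits cross $\Sigma$ only over $I$. Thus $\Lambda(\Ss)=\Lambda$. Since $I$ is invariant and contains $q_1,q_2$, we always have $W^u(\sigma)\subset\Lambda(I)$.

\begin{lemma}\label{l.lift}
\textup{(a)} If $\Gamma\subset U$ is compact and invariant and $\pi(\Gamma\cap\Sigma)=I$, then $\Gamma=\Lambda(I)$.

\noindent\textup{(b)} If $I$ is a minimal trap, then $\Lambda(I)$ is compact and transitive, and it meets $W^s_\pm(\sigma)$ exactly when $c_\pm\in I$.
\end{lemma}

\begin{proof}
(a) Clearly $\Gamma\subset\Lambda(I)$. The set $\Gamma$ has points in each $\Sigma^i$ arbitrarily close to $\gamma_+\cup\gamma_-$. By (M2) it contains $\hat q_1$ and $\hat q_2$, hence all of $W^u(\sigma)$. By (M1), any other orbit of $\Lambda(I)$ has a point $z\in\Sigma$ such that $P^{-n}(z)$ is defined and over $I$ for all $n$. Choose $z_n\in\Gamma$ in the leaf of $P^{-n}(z)$. Then $P^n(z_n)\to z$ by (M3), so $z\in\Gamma$.

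(b) By Lemma~\ref{l.cover}, the points of $I$ having an iterate in a given open arc of $I$ contain an open dense subset of $I$. Only countably many points ever reach $C$. By Baire's theorem some $y\in I$ has an infinite orbit that is dense in $I$. For every $x$ in the leaf over $y$ we then have $\pi(\omega(x)\cap\Sigma)=I$, so $\omega(x)=\Lambda(I)$ by (a). In particular $\Lambda(I)$ meets every leaf over $I$. We may therefore choose $x$ in $\Lambda(I)$, which proves transitivity. Finally, an orbit of $\Lambda$ lies in $W^s_\pm(\sigma)$ exactly when it has a last crossing of $\Sigma$ and this crossing is in $\gamma_\pm$.
\end{proof}

\section{The dynamics in each region}\label{s.regions}

The uniqueness of the attractor in Theorem~\ref{t.A} is Lemma~\ref{l.dense}. Its existence follows from items 1--3, which we prove after Theorem~\ref{t.B}.

\subsection{Homoclinic loops: proof of Theorem~\ref{t.B}}

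By Proposition~\ref{p.key}(a) the circle is a minimal trap, and Lemma~\ref{l.lift}(b) gives the first assertion.

For the second, assume by symmetry that $q_1=c_+\ne q_2$. It is enough to show that $\Ss$ is a minimal trap for all fields close to $X$. Suppose instead that fields $Y_n\to X$ have traps $K_n\ne\Ss$. A longest component of $K_n$ contains a discontinuity, which cuts it into two pieces. The longer piece cannot be expanded by a factor $3$, so it leaves the neighbourhood $N$ of Lemma~\ref{l.length}(b). After passing to a subsequence, all the $K_n$ thus contain a common arc.

Let $W$ be the set of points having a neighbourhood that lies in $K_n$ for all large $n$. It is open and nonempty. It is $f$-invariant, because the maps $f_{Y_n}$ are locally increasing and converge to $f$ off $C$. By Lemma~\ref{l.cover} it misses only finitely many points, so it contains $T_1$ by (R). Then it contains $f(T_1)=\Ss\setminus\{c_+\}\supset T_2$, and also $f(T_2)\ni c_+$. Hence $W=\Ss$, and by compactness $K_n=\Ss$ for large $n$, a contradiction. \qed

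\subsection{Two-sided attractors: proof of Theorem~\ref{t.A}(3)}

By \eqref{e.defined} neither $I_+$ nor $I_-$ is defined. So $\Ss$ is a minimal trap and Lemma~\ref{l.lift}(b) applies. Now let $X\in\cL^{+,-}$. If $X\in\cH^1\cup\cH^2$, robustness is given by Theorem~\ref{t.B}. Otherwise, either $q_i\in T_i$ for some $i$, or one of $\hat q_1,\hat q_2$ is in $\Sigma_+$ and the other in $\Sigma_-$. These conditions are open, and they prevent $I_\pm$ from being defined. \qed

\subsection{The attractor and the horseshoe: proof of Theorem~\ref{t.A}(1)}

Let $X\in\cL^+$, so that $I=I_+$ lies in the open arc $(p_2,p_1)$. By Lemma~\ref{l.lift}(b), $\Lambda(I)$ is transitive and meets $W^s_+(\sigma)$ but not $W^s_-(\sigma)$. Let $J\subset(p_2,p_1)$ be any closed arc with $I\subset\interior J$. Since $f$ moves points away from the $p_i$ at rate at least $\lambda$, \eqref{e.branches} shows that $f(J)\subset\interior J$ and that $f^k(J)\subset I$ for some $k$. So the rectangle $\pi^{-1}(J)$, cut by $\gamma_+$, returns into itself as in the geometric model, with slope at least $\lambda>\sqrt2$.

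Take a compact neighbourhood $V\subset U$ of $\Lambda(I)$ that meets $\Sigma$ only over $J$. A negative half-orbit in $V$ either lies in $W^u(\sigma)$ or crosses $\Sigma$ infinitely often, always over $J$ and therefore always over $I$. In both cases it lies in $\Lambda(I)$. By (C2), $\Lambda(I)$ is attracting, so it is an upper Lorenz attractor. As $J$ was arbitrary, its basin contains every orbit that meets $\Sigma_+$.

Let $H$ be the set of points of $\Lambda$ outside this basin. It is compact and invariant and does not contain $\sigma$. Hence it consists of the orbits that cross $\Sigma$ infinitely often in both directions, always over $G=[p_1,p_2]$. By \eqref{e.branches}, $G\cap f^{-1}(G)$ is the union of two closed arcs $G_i\subset T_i$, each mapped onto $G$. So $P$ stretches the two rectangles $\pi^{-1}(G_i)$ across $\pi^{-1}(G)$, preserving the unstable orientation. Being a return map of a flow in $\RR^3$, it preserves the orientation of $\Sigma$, and hence the stable orientation too. Thus $H$ is the suspension of a fake horseshoe. It is locally maximal, since every orbit of $\Lambda\setminus H$ tends to $\Lambda(I)$. By (C1), the two transitive sets $\Lambda(I)$ and $H$ are precisely the chain recurrence classes. The case of $\cL^-$ is symmetric. \qed

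\subsection{The collision locus: proof of Theorem~\ref{t.A}(2)}

By symmetry let $q_1=p_2$. The projection of $W^u(\theta_2)\cap\Sigma$ is invariant and contains a neighbourhood of $p_2$. By (R) it contains $T_2$, hence also $\Ss\setminus\{q_2\}$. Since $W^u_1(\sigma)\subset W^s(\theta_2)$, pseudo-orbits with arbitrarily small jumps lead from $\sigma$ to any point of $W^u(\theta_2)$. By Lemma~\ref{l.dense} they also lead back. So the chain recurrence class of $\sigma$ meets every leaf, and by Lemma~\ref{l.lift}(a) it equals $\Lambda$.

By \eqref{e.defined} one of the arcs $I_\pm$ is defined. A positive orbit that crosses $\Sigma$ over this arc stays over it afterwards. As $\Lambda$ meets every leaf, no positive orbit is dense in $\Lambda$.

Suppose now that also $q_2=p_1$. Then $I_+=[p_2,p_1]$ and $I_-=[p_1,p_2]$ are both minimal traps, so the sets $\Lambda_\pm=\Lambda(I_\pm)$ are transitive. By \eqref{e.branches} they are full Lorenz sets, and the strips $\Sigma_\pm$ are invariant. The iterates of an open arc of $I_+$ cover an arc $(p_2,x)$, by Lemma~\ref{l.cover}. By (R) they cover $(p_2,c_+)$ and its image $(p_2,p_1)$. This is the assertion about unstable segments in $\Sigma_+$, and $\Sigma_-$ is symmetric.

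No orbit meets both $\Sigma_+$ and $\Sigma_-$, so $\Lambda=\Lambda_+\cup\Lambda_-$. An orbit in $\Lambda_+\cap\Lambda_-$ crosses $\Sigma$ only in $W_1\cup W_2$. Either it lies in $W^u(\sigma)$, or it has infinitely many past crossings, and then it is $\theta_1$ or $\theta_2$ by (M3). Finally, let $U_\pm$ be the set of points of $U$ whose positive orbit meets $\Sigma_\pm$ or lies in $W^s_\pm(\sigma)$. These sets are disjoint and positively invariant, and $U_\pm$ contains a positive orbit dense in $\Lambda_\pm$. The remaining points of $U$ either reach $W_1\cup W_2$ or lie in $W^{ss}(\sigma)$. They form the set $U\cap\big(W^s(\theta_1)\cup W^s(\theta_2)\cup W^{ss}(\sigma)\big)$. \qed

\section{Merging and switching}\label{s.switch}

\begin{proof}[Proof of Theorem~\ref{t.C}]
Near $\HE_i$, let $d_i(X)$ be the signed distance from $\hat q_i$ to $W_j$, where $j\ne i$. Compact pieces of the invariant manifolds of hyperbolic singularities and periodic orbits depend in a $C^1$ way on the field, so $d_i$ is $C^1$. Perturb $X$ in a small flow box around a point of $W^u_i(\sigma)$ that precedes $\hat q_i$. This moves $\hat q_i$ in any chosen direction and leaves $\hat q_j$, $W_1$ and $W_2$ unchanged. So each $d_i$ is a submersion along $\HE_i$, and $(d_1,d_2)$ is a submersion along $\HE_1\cap\HE_2$. This proves the first assertion.

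By the choice of parameters, the quadrant $\mu_1,\mu_2>0$ corresponds to $\cL^+$, the quadrant $\mu_1,\mu_2<0$ to $\cL^-$, the other two quadrants to $\cL^{+,-}$, and the axes to $\HE_1\cup\HE_2$. The three items now follow from Theorem~\ref{t.A}.
\end{proof}

The transitions can be read on the circle. In $\cL^+$ the attractor lies over $[q_1,q_2]$ and the horseshoe over $[p_1,p_2]$. These arcs are separated by the gaps $(p_2,q_1)$ and $(q_2,p_1)$, and the gap next to $q_i$ closes when $\mu_i=0$. If just one $\mu_i$ changes sign, no proper trap survives and the two classes merge. If both change sign, the gaps reopen on the other side of $p_1$ and $p_2$, and the singularity passes from the class in $\overline{\Sigma_+}$ to the class in $\overline{\Sigma_-}$.

\begin{thebibliography}{10}

\bibitem{ABS} V. S. Afraimovich, V. V. Bykov and L. P. Shil'nikov, On the appearance and structure of the Lorenz attractor, \emph{Dokl. Akad. Nauk SSSR} 234 (1977), 336--339.

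\bibitem{BBP} D. Barros, C. Bonatti and M. J. Pacifico, Upper, down, two-sided Lorenz attractor, collisions, merging, and switching, \emph{Ergodic Theory Dynam. Systems} (2024); arXiv:2101.07391.

\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., 1978.

\bibitem{GS} P. Glendinning and C. Sparrow, Prime and renormalisable kneading invariants and the dynamics of expanding Lorenz maps, \emph{Physica D} 62 (1993), 22--50.

\bibitem{GW} J. Guckenheimer and R. F. Williams, Structural stability of Lorenz attractors, \emph{Publ. Math. IH\'ES} 50 (1979), 59--72.

\bibitem{LY} T.-Y. Li and J. A. Yorke, Ergodic transformations from an interval into itself, \emph{Trans. Amer. Math. Soc.} 235 (1978), 183--192.

\bibitem{Lo} E. N. Lorenz, Deterministic nonperiodic flow, \emph{J. Atmos. Sci.} 20 (1963), 130--141.

\bibitem{MPP} C. A. Morales, M. J. Pacifico and E. R. Pujals, Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers, \emph{Ann. of Math.} 160 (2004), 375--432.

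\bibitem{Tu} W. Tucker, A rigorous ODE solver and Smale's 14th problem, \emph{Found. Comput. Math.} 2 (2002), 53--117.

\bibitem{Wi} R. F. Williams, The structure of Lorenz attractors, \emph{Publ. Math. IH\'ES} 50 (1979), 73--99.

\end{thebibliography}

\end{document}
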